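# Exact results for the half-filled hard-core Bose-Hubbard model on a layered triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard-core bosons on a layered triangular lattice at half filling without any mean-field approximation. For all couplings, we prove that interlayer repulsion excludes the phase separation of the single layer and allows density order only with period two along the stacking axis. At strong coupling, the selection of the ground state is a lozenge-tiling problem. We solve it exactly for interaction ratios $V'/V\le1/2$. At $V'/V=1/2$, the three-sublattice solid found by cluster mean-field theory is the ground state only for hopping ratios $t'/t>\sqrt{195}/16\simeq0.873$. Below this value there are four further regimes. In three of them we prove long-range crystalline order, with 10, 16 and 12 sites per in-plane cell, and the absence of a condensate.

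## I. Introduction

Repulsive hard-core bosons on the triangular lattice are a standard model of a supersolid. Quantum Monte Carlo studies find three-sublattice order coexisting with superfluidity between the fillings 1/3 and 2/3 [1]. At half filling, the density jumps between two supersolids related by particle-hole symmetry [1,2]. The equivalent XXZ magnet remains under active study [3].

Optical lattices and magnetic materials consist of many layers, and stacked models have therefore been examined numerically [4,5]. Suzuki and Koga [6] treated the model with interlayer hopping $t'$ and repulsion $V'$ by cluster mean-field theory. They concluded that the interlayer coupling stabilizes homogeneous phases at half filling. They found two supersolids and one solid, S-1/2, in which layers of filling 1/3 and 2/3 alternate. Their cluster has three sites per layer, so it admits only three-sublattice order. We know of no controlled determination of the half-filled phase diagram.

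Here we obtain two rigorous results. Theorem 1 shows that any $V'>0$ removes the phase separation, and it fixes the stacking period of any solid or supersolid. Theorem 2 gives the strong-coupling phase diagram. It shows that the single solid region of Ref. [6] consists of five regimes, and it gives their boundaries in closed form. We do not prove that a supersolid exists at intermediate coupling.

Selection among triangular Ising ground states by a diagonal effective interaction is known in other models [7,8]. In particular, Ref. [8] solves the tiling problem in which the energy depends only on single vertices. The present problem also couples neighboring vertices, and this coupling produces the new crystals.

Section II defines the model and the tilings and states the published theorems that we use. Section III contains the results and their proofs, and Sec. IV is a summary.

## II. Model and Method

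With $s_i=n_i-1/2$, the Hamiltonian is
$$
H=-\sum_{\langle i,j\rangle}t_{ij}(a_i^\dagger a_j+{\rm h.c.})+\sum_{\langle i,j\rangle}V_{ij}s_is_j-\nu\sum_i s_i .\tag{1}
$$
The couplings are $t,V>0$ within a layer and $t',V'>0$ between layers. The field is $\nu=\mu-3V-V'$. We put
$$r=V'/V,\qquad \lambda=(t'/t)^2 .$$
The lattice is periodic, with even side $L$ and $N_s=L^3$ sites.

### A. Classical limit and tilings

Let $|\nu|<V'$. Call an elementary triangle or a vertical bond a *defect* if all its sites have the same occupation. The diagonal part of $H$ equals $-N_s(V+V')/4+H_0$. Here $H_0$ assigns the energy $V/2$ to a triangular defect and $(V'\mp\nu)/2$ to a full or empty vertical defect.

A classical ground state is thus any ground state of the triangular Ising antiferromagnet in one layer, repeated with particles and holes exchanged from layer to layer. The number of such states is exponential in $L^2$.

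Erasing the bonds between equally occupied sites turns the layer into a lozenge tiling [9]. Let $d_v$ be the degree of the vertex $v$. A vertical hop at $v$ costs $V(r+2d_v-6)$, and a hop along a tiling edge $uv$ costs $V(2r+d_u+d_v-7)$. The second-order energy per layer is therefore $-t^2W/V$, with
$$
W=\sum_v\frac{\lambda}{r+2d_v-6}+\sum_{uv}\frac1{2r+d_u+d_v-7}.\tag{2}
$$

At each edge of the tiling, one of two things happens. Either both adjacent lozenges are obtuse at one end and acute at the other, or each end has one angle of each kind. In the first case we call the edge a *crease* and orient it toward the acute end. In the second case we call it *flat*. There are five kinds of vertices.

| Type | Edges |
|---|---|
| 3 | three outgoing creases |
| 4c | one incoming and one outgoing crease, which are collinear, and two flat edges |
| 4f | four flat edges |
| 5 | in cyclic order: flat edge, outer crease, middle crease, outer crease, flat edge |
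| 6 | six incoming creases |

The creases at a 5-vertex are all incoming, and its only obtuse angle lies between the two flat edges. A crease entering a 5- or 6-vertex is *long* if it comes from a 4c-vertex, and *short* if it comes from a 3-vertex.

Let $N$ be the number of vertices and $N_d$ the number of degree $d$. Let $L_5$ and $L_6$ count the long creases entering 5- and 6-vertices. Let $E$ count the flat edges joining degrees 4 and 5. Counting edges at both ends gives the following:

- $N_3=N_5+2N_6$.
- There are $L_5+L_6$ creases from degree 3 to degree 4.
- There are $6N_6-L_6$ creases from degree 3 to degree 6.
- There are $N_5-E/2$ flat edges between two 5-vertices.

Put $U=1/[(r+1)(2r+1)(2r+3)]$. Relative to an edge with $d_u+d_v=8$, edges with $d_u+d_v=7,9,10$ contribute $U(r+\frac52+\frac3{2r})$, $-U(r+\frac32)$ and $-U(2r+2)$ to $W$. Hence
$$
W=N\Big[\frac{\lambda}{r+2}+\frac2{2r+1}\Big]+U\Omega,\qquad
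\Omega=xN_6+yN_5+\gamma L_6+(\gamma-1)L_5-\frac E2,\tag{3}
$$
where
$$
\gamma=2+\frac3{2r},\qquad x=\frac{24\lambda}{Ur(r+2)(r+6)}-6r-9,\qquad y=\frac{(r+6)x+15(r+2)}{3(r+4)}.\tag{4}
$$

We specify tilings as surfaces of piles of cubes, with height $h(i,j)$ over the square cell $(i,j)$.

- The *box tiling* $(abc)$ has $h=c(\lfloor i/a\rfloor+\lfloor j/b\rfloor)$. The solid S-1/2 is $(111)$.
- The tiling $\Gamma$ has $h=i+j-\eta$. Here $\eta=1$ if $i+j\equiv1\pmod 3$, or if $i+j\equiv0\pmod3$ and $i$ is odd. Otherwise $\eta=0$.
- The tiling Z has $h=\lfloor(i+j)/2\rfloor$. It is the $S_2$ crystal of Ref. [8].

Over the six inequivalent cell corners of $\Gamma$, the degrees from bottom to top are $(5,4,3)$, $(3,6,4,3)$, $(3,4,5)$, $(3,4,6,3)$, $(4,4)$ and $(4,4)$. These 18 vertices give twice the counts in Table I.

**Table I.** Counts and gain per site of the competing tilings.

| Tiling | $N$ | $N_5$ | $N_6$ | $L_5$ | $L_6$ | $E$ | $\Omega/N$ |
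|---|---|---|---|---|---|---|---|
| (222) | 12 | 0 | 1 | 0 | 6 | 0 | $(x+6\gamma)/12$ |
| (122) | 8 | 0 | 1 | 0 | 4 | 0 | $(x+4\gamma)/8$ |
| $\Gamma$ | 9 | 1 | 1 | 1 | 3 | 2 | $(x+y+4\gamma-2)/9$ |
| (112) | 5 | 0 | 1 | 0 | 2 | 0 | $(x+2\gamma)/5$ |
| (111) | 3 | 0 | 1 | 0 | 0 | 0 | $x/3$ |
| Z | 2 | 1 | 0 | 0 | 0 | 0 | $y/2$ |

The occupation alternates along the edges of a tiling. The density patterns of $(222)$, $(122)$, $(112)$ and $(111)$ therefore have 12, 16, 10 and 3 sites per in-plane cell. In the first three, every layer is half filled, so the layer imbalance that characterizes S-1/2 is absent. Translations and rotations generate $p=24$, 48, 30 and 6 copies of these four crystals.

### B. Published results that we use

**Reflection inequality** [10]. Let $A,B,C_j$ be real symmetric matrices, $D_j$ imaginary Hermitian matrices, and $b_j$ real numbers. Then
$$
\mathcal Z(A,B,b)={\rm Tr}\exp\Big[A\otimes1+1\otimes B-\sum_j(C_j\otimes1-1\otimes C_j-b_j)^2+\sum_j(D_j\otimes1-1\otimes D_j)^2\Big]
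$$
satisfies $\mathcal Z(A,B,b)^2\le\mathcal Z(A,A,0)\,\mathcal Z(B,B,0)$.

**Pirogov-Sinai theorem** [11,12]. Consider a lattice of dimension at least two. Let a partition function be a sum over matching families of contours with real, periodic weights. The complement of the contours has weight one and carries labels $q=1,\dots,p$. Suppose that the absolute weights of the contours with a given support $Y$ sum to at most $e^{-\theta|Y|}$. If $\theta$ exceeds a constant that depends only on the lattice, the period and $p$, then at least one label is stable.

With a stable label as boundary condition, the model is a gas of contours with activities at most $e^{-(\theta-C)|Y|}$. It then has a convergent cluster expansion and exponential clustering. On tori, local expectations converge to the equal-weight average over the stable labels. If symmetries permute the labels transitively, all labels are stable.

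## III. Results

### A. Half filling at arbitrary coupling

Let $s_{\bf k}=N_s^{-1/2}\sum_js_je^{i{\bf k}\cdot{\bf r}_j}$.

**Theorem 1.** *Let $\nu=0$. For all couplings, the lowest energy $E(n)$ at density $n$ and the ground-state structure factor satisfy*
$$
E(n)\ge E(\tfrac12)+2V'N_s(n-\tfrac12)^2,\qquad
\langle s_{\bf k}^\dagger s_{\bf k}\rangle\le\frac{\sqrt{(3t+t')/V'}}{2|\cos(k_z/2)|}.\tag{5}
$$

The first bound excludes a separation into phases of densities $\frac12\pm m$, however small $V'$ is. The second allows Bragg peaks only at $k_z=\pi$. Thus the period-three stacking, and every longer one, is absent in any half-filled solid or supersolid.

*Proof.* We apply Gaussian domination [10,13] along the stacking axis only. A related use in a frustrated magnet is Ref. [14].

Exchange particles and holes in every second layer. The intralayer terms are unchanged. In spin notation, a vertical bond becomes, up to a constant,
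$$t'(S_i^x-S_j^x)^2-t'(S_i^y-S_j^y)^2+\tfrac{V'}2(s_i-s_j)^2 .$$
Shift each difference $s_i-s_j$ by a real field. Among the fields that maximize the partition function, choose one that vanishes on the largest number of interlayer planes.

Suppose it is nonzero on some plane, and cut the system there and at the opposite plane. By the reflection inequality, both reflected fields are maximizers. One of them vanishes on more planes, which is a contradiction. Hence the zero field is a maximizer.

At zero temperature and in the original variables, this means that for all real $b_i$
$$
H+V'\sum_ib_i(s_i+s_{i+\hat z})+\frac{V'}2\sum_ib_i^2\ge E_0,\tag{6}
$$
where $E_0$ is the ground-state energy. The choice $b_i=1-2n$ gives the first bound. The ground state $|0\rangle$ is therefore half filled, and it is unique by the Perron-Frobenius theorem.

Now expand Eq. (6) to second order for $b_j\propto\cos{\bf k}\cdot{\bf r}_j$ and for $b_j\propto\sin{\bf k}\cdot{\bf r}_j$. For $k_z\ne\pi$, this gives $\langle s_{\bf k}\rangle=0$ and
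$$
\sum_{m\neq0}\frac{|\langle m|s_{\bf k}|0\rangle|^2}{E_m-E_0}\le\frac1{8V'\cos^2(k_z/2)} .
$$
The $f$-sum rule gives
$$
\sum_m(E_m-E_0)|\langle m|s_{\bf k}|0\rangle|^2=\frac1{N_s}\sum_{\langle i,j\rangle}t_{ij}[1-\cos{\bf k}\cdot({\bf r}_i-{\bf r}_j)]\langle a_i^\dagger a_j+{\rm h.c.}\rangle\le2(3t+t').
$$
The Cauchy-Schwarz inequality yields the second bound. ∎

### B. Strong-coupling phase diagram

Define
$$
x_1=0,\quad x_2=\frac{72+66r-48r^2}{r(5r+36)},\quad x_3=\frac{36+87r+57r^2}{r(7r+18)},\quad x_4=\max(3\gamma,15).\tag{7}
$$
Let $\lambda_k$ correspond to $x_k$ through Eq. (4). In particular,
$$
\lambda_4=\frac{(r+2)(r+6)\max\{4r^2+10r+3,\ 4r^2+16r\}}{16(r+1)(2r+1)(2r+3)}.\tag{8}
$$

For $r\le1/2$, the points $\lambda_1<\dots<\lambda_4$ divide the $\lambda$ axis into five intervals. In increasing order, we name them $(222)$, $(122)$, $\Gamma$, $(112)$ and $(111)$. For $r>1/2$ we use only the interval $(111)$, which is $\lambda\ge\lambda_4$. In each interval, $w$ denotes the gain $\Omega/N$ of the named tiling.

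**Theorem 2.** *Fix $r,\lambda>0$ and $|\nu|<V'$, and let $t/V$ be sufficiently small.*

*(i) If $r\le1/2$ or $\lambda\ge\lambda_4$, the ground-state energy per site in the thermodynamic limit is*
$$
-\frac{V+V'}4-\frac{t^2}V\Big[\frac\lambda{r+2}+\frac2{2r+1}+Uw\Big]+O(t^3/V^2).\tag{9}
$$

*(ii) Let $\lambda$ lie in the interior of one of the four box intervals. Take $L\to\infty$ through multiples of the periods, at a temperature proportional to $1/L$. The Gibbs state converges to the equal mixture of $p$ periodic ground states $\omega_q$, one for each copy $q$ of the crystal. The densities $\omega_q(n_i)$ tend uniformly to the pattern $q$ as $t/V\to0$. Truncated correlations and $\omega_q(a_i^\dagger a_j)$ decay exponentially.*

*(iii) For every $r$, if $\lambda<\lambda_4$, no periodic ground state tends to the S-1/2 pattern as $t/V\to0$.*

For the ratio $r=1/2$ used in Ref. [6], the four thresholds are $\lambda_k=\frac{65}{192}$, $\frac{585}{1232}$, $\frac{6435}{11008}$ and $\frac{195}{256}$. The phase diagram is the following.

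| $t'/t$ | below 0.582 | 0.582–0.689 | 0.689–0.765 | 0.765–0.873 | above 0.873 |
|---|---|---|---|---|---|
| Optimal tiling | (222) | (122) | $\Gamma$ | (112) | S-1/2 |

Reference [6] reports S-1/2 for $t'/t\lesssim0.6$ at $t/V=0.1$. All these hopping ratios lie in the range where S-1/2 is not the strong-coupling ground state.

### C. Solution of the tiling problem

We write the distance from the optimum as a sum of nonnegative local terms, that is, as an $m$-potential in the sense of Ref. [15].

**Lemma.** *Let $r\le1/2$ or $x\ge x_4$. For every periodic tiling,*
$$Nw-\Omega=\sum_vk_v .$$
*Here $k_v\ge0$ depends only on a bounded neighborhood of $v$ and respects the lattice symmetries. In the interior of each box interval, the only tilings of the plane with $k_v\equiv0$ are the copies of that box tiling.*

*Proof.* **Step 1: two counting inequalities.** We use three facts that follow from the list of vertex types.

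- An acute angle between two flat edges belongs to a 4f-vertex.
- An obtuse angle between two flat edges belongs to a 4f- or 5-vertex.
- Let a lozenge have an acute corner $v$ of degree 5 or 6, and let its side $mv$ be a crease. The other side at $m$ is flat if $mv$ is long, and is a crease if $mv$ is short.

For a vertex $v$ of degree 5 or 6, define the following numbers.

- $\ell_v$ counts the long creases.
- $a_v$ counts the pairs of adjacent long creases. At a 5-vertex, it also counts each long outer crease whose adjacent flat edge leads to another 5-vertex.
- $b_v$ counts the short creases that lie between two long ones.
- At a 5-vertex, $e_v$ counts the flat edges that lead to degree 4.
- At a 5-vertex, $j_v$ counts the short outer creases adjacent to such a flat edge, plus one if $e_v=2$.

With $P$ the number of 4f-vertices, we claim that
$$
\sum_va_v\le2P,\qquad \sum_vb_v\le2P+\sum_vj_v.\tag{10}
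$$

Each item counted by $a_v$ defines a lozenge with an acute corner at $v$. Both sides at its opposite corner are flat. That corner is therefore an acute angle of a 4f-vertex, and it determines the item. This proves the first inequality.

For the second, let the short crease $uv$ lie between the long creases $m_1v$ and $m_2v$. Let $v_1,v_2$ be the corners opposite to $v$ in the two lozenges containing $uv$. Then $m_iv_i$ is flat and $uv_i$ is a crease, so $v_i$ has type 4c or 5. There are two cases.

- If $v_i$ has type 5, then $uv_i$ is a short outer crease counted by $j_{v_i}$. We charge $uv$ to it, with half to each if both $v_1$ and $v_2$ have type 5.
- If both have type 4c, consider the third lozenge at $u$. Its corner opposite to $u$ is obtuse, with flat sides leading to $v_1$ and $v_2$. It belongs to a 4f-vertex or to a 5-vertex with $e=2$. We charge $uv$ to this angle.

In both cases the target determines $uv$. This proves the second inequality.

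**Step 2: the decomposition.** Put
$$
G=\gamma-w,\quad\kappa=3w-x,\quad\kappa'=2w-y,\quad\alpha_1=(G-\kappa/6)_+,\quad\alpha_2=(G-\kappa/3)_+,
$$
where $z_+=\max(z,0)$. Let $Q$ count the 4c-vertices whose outgoing crease leads to another 4c-vertex. Then $N=3N_6+2N_5+L_5+L_6+P+Q$, and Eq. (3) gives
$$
\begin{aligned}
Nw-\Omega={}&\sum_{d_v=6}k^{(6)}_v+\sum_{d_v=5}k^{(5)}_v+wQ+(w-2\alpha_1-2\alpha_2)P\\
&+\alpha_1\Big(2P-\sum a_v\Big)+\alpha_2\Big(2P+\sum j_v-\sum b_v\Big),
\end{aligned}\tag{11}
$$
with
$$
k^{(6)}_v=\kappa-\ell_vG+\alpha_1a_v+\alpha_2b_v,
$$
$$
k^{(5)}_v=\kappa'-\ell_v(G-1)+\tfrac12e_v+\alpha_1a_v+\alpha_2(b_v-j_v).
$$
The last two terms of Eq. (11) count the unused targets of Step 1. They are therefore sums of nonnegative local terms. It remains to treat the others.

In the interval $(111)$ we have $G\le0$, $\kappa=\alpha_1=\alpha_2=0$ and
$$\kappa'=\frac{(r+2)(x-15)}{3(r+4)}\ge0 .$$
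All terms are nonnegative. For $x>x_4$ they all vanish only if every degree is 3 or 6, which gives $(111)$.

From now on let $r\le1/2$ and $x\le x_4=3\gamma$, so that $\gamma\ge5$. Since $\lambda>0$, we have $x>-6r-9$, and therefore
$$
\delta\equiv y-\frac x2=\frac{30(r+2)-rx}{6(r+4)}\in(2,3).
$$
The first five gains in Table I have increasing slopes in $x$. Consecutive ones cross at $x=0$, at $3x=4\gamma-8(\delta-2)$, at $3x=4\gamma+10(\delta-2)$, and at $x=3\gamma$. These are the points (7), and they satisfy $0<x_2<4\gamma/3<x_3<3\gamma$. Hence $w$ is the largest of the five gains. This is equivalent to
$$
\kappa\ge\max\{0,\ 2G,\ 4G-w,\ 6G-3w\},\qquad\kappa+\kappa'\ge4G-2.\tag{12}
$$
It follows that $2\alpha_1+2\alpha_2\le w$, $\alpha_1\ge2\alpha_2$ and $G\ge3\alpha_2$. Also $w\ge(x+6\gamma)/12>3/2$. Since $\kappa'=(w+\kappa)/2-\delta$, Eq. (12) gives
$$
\kappa'>2G-3,\qquad\kappa'>3G-w-3.\tag{13}
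$$

We shall also need the following explicit values.

| Interval | $\alpha_2$ | Further relations |
|---|---|---|
| (112) | $G/3$ | $2\alpha_1-\alpha_2=G$ |
| $\Gamma$ | $(\gamma+4-2\delta)/9>1/3$ | $2\alpha_1-\alpha_2=G$ |
| (122) | $(\gamma-2G)/3$ | $2\alpha_1-\alpha_2=G\ge\gamma/3$ |
| (222) | $0$ | $2\alpha_1=w,\ G\ge\gamma/2$ |

**Step 3: the 6-vertices.** If $\ell_v=0$, then $k_v^{(6)}=\kappa\ge0$. Otherwise the long creases divide the six angles at $v$ into $\ell_v$ sectors. A sector of $m$ angles contributes
$$
m\kappa/6-G+\alpha_1\mathbf 1_{m=1}+\alpha_2\mathbf 1_{m=2}.\tag{14}
$$
This is nonnegative by definition for $m=1,2$, and by $\kappa\ge2G$ for $m\ge3$.

**Step 4: the 5-vertices.** Suppose first that $G<1$. This happens only in the interval $(112)$. There $\alpha_2<1/3$, and $j_v\le3e_v/2$ always holds, so $k_v^{(5)}\ge\kappa'$. The function $\kappa'=2(x+2\gamma)/5-y$ decreases strictly in $x$ and is nonnegative at $x=3\gamma$. It is therefore positive for $x<3\gamma$.

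Now let $G\ge1$, so that $\alpha_1\ge1/2$. In $k^{(5)}_v$, consider each outer crease together with its adjacent flat edge, leaving aside the term $-\ell_v(G-1)$. A long outer crease contributes $\alpha_1$ or $1/2$. A short one contributes $0$ or $1/2-\alpha_2$. In each case the second value applies when the flat edge leads to degree 4. If both flat edges do so, there is a further term $-\alpha_2$.

For zero, one and two long outer creases, the sum of these contributions is at least
$$
\min(0,1-3\alpha_2),\qquad\min(\tfrac12,1-2\alpha_2),\qquad1-\alpha_2,
$$
respectively. We now distinguish three cases.

- *$\ell_v=3$.* There are two adjacent long pairs, so $k_v^{(5)}\ge\kappa'-3G+4+2\alpha_1-\alpha_2$. Since $2\alpha_1-\alpha_2$ equals $G$ or $w$, this is positive by Eq. (13).

- *$\ell_v=2$.* If the middle crease is short, we add $\alpha_2$ to $1-\alpha_2$. If it is long, we add $\alpha_1$ to $\min(\frac12,1-2\alpha_2)$. Either sum is at least 1. Hence $k_v^{(5)}\ge\kappa'-2G+3>0$.

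- *$\ell_v\le1$.* Here $k_v^{(5)}\ge\kappa'-(G-1)-(3\alpha_2-1)_+$. If $\alpha_2\ge1/3$, this equals $\kappa+\kappa'-4G+2$. That is nine times the excess of $w$ over the gain of $\Gamma$, so it is nonnegative. If $\alpha_2<1/3$, the table of Step 2 gives $G>2$, and Eq. (13) gives $k_v^{(5)}>G-2>0$.

Thus $k_v^{(5)}\ge0$ always, and $k_v^{(5)}>0$ in the interior of every box interval.

**Step 5: the tilings of zero cost.** In the interior of a box interval, such a tiling has no 5-vertex and has $Q=0$. Each line of creases then runs from a 3-vertex to a 6-vertex and has length 1 or 2. The tiling without creases is excluded by its unused acute angles, since $\alpha_1>0$. Since $\kappa>0$, every 6-vertex has a long crease. Two lines of length 2 leaving a 3-vertex force a 4f-vertex at the opposite corner of the lozenge between them.

- In $(112)$ we have $w>2\alpha_1+2\alpha_2$, so $P=0$. Step 1 gives $a_v=b_v=0$, and Eq. (14) then allows only $m=3$. Every 3-vertex has a short crease, and that crease lies between one long and one short crease at its 6-vertex. By the third fact of Step 1, the lengths at the 3-vertex are $1,1,2$.
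- In $(122)$, Eq. (14) allows only $m\le2$. A 3-vertex with a short crease therefore has lengths $1,2,2$. The lengths $2,2,2$ would leave an obtuse 4f angle unused, at a cost $\alpha_2>0$.
- In $(222)$, Eq. (14) allows only $m=1$. All lengths are 2.

Without 5-vertices, the regions bounded by creases have no reflex corners and are parallelograms. The two obtuse corners of such a region have equal lengths in two directions, and hence also in the third. One 3-vertex therefore determines the whole tiling, which is the stated box tiling. ∎

### D. Stability of the crystals

We now prove Theorem 2. The local conjugation below is the method of Ref. [16], and Ref. [17] gives an alternative. The estimate for time slices follows Ref. [18].

Set $V=1$ and $t=\epsilon$. Positive constants $C,c$ do not depend on $\epsilon$ or $L$.

**Conjugation.** Let $T_b$ be the hopping term of the bond $b$. Let $D_b$ be the energy of the defects touching $b$, and let $P_b$ project onto $D_b=0$. A hop out of such a configuration creates vertical defects of energy at least $V'$. Hence $P_bT_bP_b=0$, and we can define
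$$
S=\sum_b\big(D_b^{-1}T_bP_b-{\rm h.c.}\big),\qquad[S,H_0]=-\sum_b(T_bP_b+P_bT_b).
$$
We expand $e^SHe^{-S}$ in commutators.

The first-order terms are $(1-P_b)T_b(1-P_b)$. They lie between $\pm C\epsilon D_b$.

Each second-order term $F$ is local, has norm $O(\epsilon^2)$ and contains two hops. Let $\Pi$ project onto the configurations with no defect in a large fixed ball around it. Two such configurations that differ near the center differ along a whole column of the ball. Therefore $\Pi F\Pi$ is diagonal and arises only from two hops on the same bond. These diagonal terms are $-t_b^2$ divided by the cost of the hop, so they reproduce Eq. (2). The remainder obeys
$$
|\langle\psi|F-\Pi F\Pi|\psi\rangle|\le C\epsilon^2\|(1-\Pi)\psi\|\,\|\psi\|\le C\epsilon\langle\psi|1-\Pi+\epsilon^2|\psi\rangle .
$$

The terms of order $m\ge3$ have connected supports of at most $Cm$ sites. Their total norm per site is at most $(C\epsilon)^m$ [16].

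Every identity leading from Eq. (2) to Eq. (11) only moves energy between vertices at a bounded distance. We can therefore make the same rearrangement wherever there are no defects. The error consists of local diagonal terms of size $O(\epsilon^2)$ that vanish unless a defect is nearby.

Collecting the terms by their connected supports $X$, we obtain
$$
e^SHe^{-S}=N_se_2+\Phi+\sum_XK_X,\qquad\Phi=H_0+\epsilon^2U\sum_i\Pi_ik_i .\tag{15}
$$
Here $e_2$ is Eq. (9) without its error term, and $\Pi_i$ is the projection $\Pi$ centered at $i$. With $D_X$ the energy of the defects inside $X$, the Hermitian operators $K_X$ satisfy
$$
\pm\sum_XK_X\le C(\epsilon H_0+\epsilon^3N_s),\qquad\pm K_X\le\epsilon^{c|X|}(D_X+\epsilon^2).\tag{16}
$$
This decomposition conserves the particle number and respects all lattice symmetries.

Since $\Phi\ge H_0\ge0$, the first bound in Eq. (16) gives the lower bound in (i). Applying $e^{-S}$ to the optimal classical configuration gives the upper bound.

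The same estimates, before the rearrangement, hold for every $r$ and $\lambda$. They show that a state tending to the $(111)$ pattern has an energy per site no lower than the second-order value for $(111)$, up to $o(\epsilon^2)$. For $x<x_4$, the tiling $(112)$ or Z has a strictly larger gain. This proves (iii).

**Time slices.** Take slices of length $\tau=M/\epsilon^2$, where $M$ is a large constant. By inclusion and exclusion,
$$
e^{-\tau(\Phi+\sum K_X)}=\sum_IR_I,\qquad R_I=\sum_{J\subset I}(-1)^{|I\setminus J|}e^{-\tau(\Phi+\sum_{X\in J}K_X)},
$$
where $I$ runs over families of supports. The operator $R_I$ is the mixed difference, between $z_X=0$ and $z_X=1$, of the entire function
$$\exp\Big[-\tau\Big(\Phi+\sum_{X\in I}z_XK_X\Big)\Big].$$
On the polydisc $|z_X|\le\epsilon^{-c|X|/2}$, Eq. (16) gives, for small $\epsilon$,
$$
\Phi+\sum_{X\in I}({\rm Re}\,z_X)K_X\ge\frac\Phi2-\epsilon^2\sum_{X\in I}\epsilon^{c|X|/2}.
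$$
Let $\Phi_{\rm out}$ be the sum of those terms of $\Phi$ whose supports meet no $X\in I$. These terms commute with every $K_X$ in $I$. For $\epsilon$ small at fixed $M$, Cauchy's estimate gives
$$
|\langle n'|R_I|n\rangle|\le e^{-\tau\Phi_{\rm out}(n)/2}\prod_{X\in I}3\epsilon^{c|X|/2}.\tag{17}
$$
The matrix element vanishes unless $n=n'$ outside the sets in $I$.

**Contours.** Fix a radius $R$ much larger than the range of $\Phi$ and the periods of the crystals. In a given slice, call a site *regular* if its ball of radius $R$ meets no $X\in I$ and carries one of the $p$ crystals. Neighboring regular sites, in space or time, carry the same crystal. The terms of $\Phi$ at regular sites vanish.

The contours are the connected components of the irregular space-time sites. The weight of a term in the trace factorizes over them, and Eq. (17) holds for each factor.

By the Lemma, the $p$ crystals are the only infinite configurations on which all terms of $\Phi$ vanish. By compactness, every irregular site therefore lies within a bounded distance of a set $X\in I$ or of a term of $\Phi_{\rm out}$ that is at least $c\epsilon^2$.

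On a support $Y$ there are at most $C^{|Y|}$ configurations and labelings. The sum over families, with weights $3\epsilon^{c|X|/4}$, is also at most $C^{|Y|}$. Using the remaining factors in Eq. (17), the total weight of the contours with support $Y$ is at most
$$
\big[C\max(e^{-cM},\epsilon^{c})\big]^{|Y|}.
$$
We choose first $M$ large and then $\epsilon$ small. The Pirogov-Sinai theorem then applies on the space-time torus with $L$ slices. The crystals are related by lattice symmetries, so all of them are stable.

Observables are inserted as in Ref. [12]. For a local operator $A$, the conjugate $e^SAe^{-S}$ is $A$ plus exponentially decaying terms of total norm $O(\epsilon)$. We place each term between two slices and declare its support irregular. The cluster expansion then gives the states $\omega_q$ and their exponential clustering. It also shows that $\omega_q(n_i)$ differs from the pattern $q$ by $O(\epsilon+e^{-cM})$, which can be made arbitrarily small.

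Finally, each $R_I$ conserves the particle number, so $\omega_q(a_i)=0$. Clustering then gives the exponential decay of $\omega_q(a_i^\dagger a_j)$. This proves (ii). ∎

## IV. Summary

We have shown that, at any coupling, interlayer repulsion removes the phase separation of half-filled hard-core bosons on the triangular lattice. It also confines all density order to $k_z=\pi$.

At strong coupling, we have obtained the exact boundary of the S-1/2 solid for every $V'/V$. For $V'/V\le1/2$, we have found all five regimes of the second-order ground-state energy and proved that four of them are insulating crystals. Three of these crystals cannot be represented by a cluster with three sites per layer.

Several questions remain open. Theorem 2 holds for sufficiently small $t/V$, and we do not claim that its range includes $t/V=0.1$. In the interval $\Gamma$ we have determined the energy but not the long-range order. For $V'/V>1/2$ we have not classified the states below $\lambda_4$. Off-diagonal long-range order at intermediate coupling also remains unproved. Our results suggest that the supersolids adjacent to the solid region should be reexamined with in-plane cells that admit the crystals found here.
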